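\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
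\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\wt}{\widetilde}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Sharp estimates under the cinematic curvature condition]{Sharp Off-Diagonal Estimates for Oscillatory Integral Operators with Positive Cinematic Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove $L^r\to L^p$ estimates for oscillatory integral operators on $\R^n$ whose phases are homogeneous and have positive cinematic curvature. The estimates hold for all $r$ with $r'\le (n-2)p/n$ when $n\ge5$ is odd and $p>2+8/(3n-3)$, and when $n\ge12$ is even and $p>2+8(n-3)/(3(n-2)^2)$. By examples of X.~Wang, neither threshold can be lowered. In every even dimension $n\ge6$ we also lower the diagonal exponent from $2+8/(3n-4)$ to $2+24/(9n-8)$. The proof combines refined decoupling with two incidence estimates for curved light rays, one of which is special to even dimensions.
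\end{abstract}

\maketitle

\section{Introduction}
Let $n\ge3$, split the variables as $x=(x',x_n)\in\R^{n-1}\times\R$ and $\xi=(\xi',\xi_{n-1})\in\R^{n-2}\times\R$, and put
\[
\A:=\{\xi\in\R^{n-1}:\ 1\le\xi_{n-1}\le2,\ |\xi'|\le\xi_{n-1}\}.
\]
Consider a smooth amplitude $a$ with compact support in $B^n_1(0)\times\A$, and a real phase $\phi$ that is smooth near $\supp a$. The \emph{cinematic curvature condition} consists of the following requirements on $\supp a$.
\begin{enumerate}
\item[\textbf{(H1)}] $\phi(x;s\xi)=s\phi(x;\xi)$ for $s>0$.
\item[\textbf{(H2)}] The matrix $\partial^2_{x'\xi}\phi$ is invertible.
\item[\textbf{(H3)}] If $G(x;\xi)$ is the unit vector in the direction of $\bigwedge_{j=1}^{n-1}\partial_{\xi_j}\partial_x\phi(x;\xi)$, then the matrix
$\partial^2_{\xi\xi}\langle\partial_x\phi(x;\xi),G(x;\xi_0)\rangle|_{\xi=\xi_0}$
is positive semidefinite of rank $n-2$.
\end{enumerate}
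The associated operators are
\[
T^\la f(x):=\int e^{-2\pi i\la\phi(x/\la;\xi)}a(x/\la;\xi)f(\xi)\,d\xi,\qquad\la\ge1 .
\]
We ask for which exponents the inequality
\begin{equation}\label{eq:linear}
\|T^\la f\|_{L^p(\R^n)}\lesssim_{\phi,a,p,r}\|f\|_{L^r(\R^{n-1})}
\end{equation}
is true with a constant independent of $\la$. The Knapp example forces
\begin{equation}\label{eq:knapp}
r'\le\frac{n-2}{n}\,p .
\end{equation}

We prove the following theorem.

\begin{theorem}\label{thm:main}
Let $n\ge5$, let $T^\la$ satisfy the cinematic curvature condition, and let $1\le p,r\le\infty$ satisfy \eqref{eq:knapp}. Then \eqref{eq:linear} holds uniformly in $\la\ge1$ in each of the following cases:
\begin{align}
&n\text{ is odd and }\ p>2+\frac8{3n-3};\label{eq:odd}\\
&n\text{ is even, }\ p>2+\frac{24}{9n-8},\ \text{ and }\ \frac{6n}p+\frac4r<3n-2.\label{eq:even}
\end{align}
\end{theorem}

The closest earlier result is due to X.~Wang \cite[Theorem~1.1]{W}, who obtained \eqref{eq:linear} under \eqref{eq:knapp} for $p>2+8/(3n-4)$ when $n\ge4$, and for $p>4$ when $n=3$. That range is optimal for $n=3,4$. Theorem~\ref{thm:main} enlarges it in every other dimension; note that, given \eqref{eq:knapp}, both inequalities in \eqref{eq:even} hold as soon as $p>2+8/(3n-3)$.

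Before that, Lee \cite{Lee} had extended Wolff's bilinear cone estimate \cite{Wolff} to these operators, and Schippa \cite{S} had extended the work of Ou and Wang \cite{OW}. Schippa's theorem is the case $r=p$ of \eqref{eq:linear}, for $p>2+8/(3n-3)$ when $n\ge5$ is odd and for $p>2+8/(3n-4)$ when $n$ is even. The off-diagonal estimates discussed in \cite{S} reach the boundary of \eqref{eq:knapp} for $p>2+4/(n+1)$, which coincides with \eqref{eq:odd} when $n=5$. Thus Theorem~\ref{thm:main} gives new estimates for all $n\ge6$, and for even $n$ they are new also on the diagonal.

For non-homogeneous phases of H\"ormander type, whose curvature hypothesis excludes (H1), sharp estimates are proved in \cite{GHI,BHR}. For the light cone itself, a larger range follows from the announced proof of the Euclidean local smoothing conjecture \cite{OpenAI}. We do not use that work, and the larger range is false for general phases when $n\ge7$, as we recall next.

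\subsection*{Necessary conditions}
Let $n\ge5$ and $2\le p<\infty$. By \cite[Proposition~2.1]{W}, if \eqref{eq:linear} holds for all operators satisfying the cinematic curvature condition, then
\begin{equation}\label{eq:necessary}
p\ge2+\frac8{3n-3}\quad(n\text{ odd}),\qquad\qquad\frac{6n}p+\frac4r\le3n-2\quad(n\text{ even}).
\end{equation}
Hence in odd dimensions Theorem~\ref{thm:main} decides \eqref{eq:linear} for all $r$ and all $p\ge2$, with the single exception of $p=2+8/(3n-3)$. In even dimensions it decides \eqref{eq:linear} for all $p>2+24/(9n-8)$, except on the line $6n/p+4/r=3n-2$.

Let $p_n^*$ be the infimum of the numbers $p_0\ge 2$ such that \eqref{eq:linear} holds for all operators, all $p>p_0$, and all $r$ satisfying \eqref{eq:knapp}. This is the best exponent that could appear in \cite[Theorem~1.1]{W}.

\begin{corollary}\label{cor:threshold}
We have
\[
p_n^*=2+\frac8{3n-3}\quad\text{for odd }n\ge5,\qquad
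p_n^*=2+\frac{8(n-3)}{3(n-2)^2}\quad\text{for even }n\ge12 .
\]
\end{corollary}
\begin{proof}
The odd case is immediate. When equality holds in \eqref{eq:knapp}, the condition $6n/p+4/r<3n-2$ is equivalent to $p>2+8(n-3)/(3(n-2)^2)$. The even case therefore follows from \eqref{eq:even}, \eqref{eq:necessary}, and
\[
\frac{8(n-3)}{3(n-2)^2}-\frac{24}{9n-8}=\frac{8(n-12)}{3(n-2)^2(9n-8)}.\qedhere
\]
\end{proof}

The table lists the resulting bounds for $p_n^*$ in some low dimensions.
\[
\begin{array}{l|ccccc}
n&6&7&8&10&12\\\hline
\text{previous upper bound}&18/7&42/17&12/5&30/13&9/4\\
\text{new upper bound}&58/23&22/9&19/8&94/41&56/25\\
\text{lower bound}&5/2&22/9&64/27&55/24&56/25
\end{array}
\]
We do not determine $p_n^*$ for $n=6,8,10$. Nor do we settle the diagonal problem in even dimensions, where the known necessary condition is $p\ge2+8/(3n-2)=2+24/(9n-6)$.

\subsection*{Strategy of the proof}
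The theorem is deduced from a bilinear estimate for two functions with separated directions, Proposition~\ref{prop:mixed}. We prove it by the induction on scales of Wolff \cite{Wolff}. In the two-ends case we interpolate between refined decoupling and an $L^2$ estimate, which is the method of Wang and Wu \cite{WW} and of Gan, He, Li, and Wu \cite{GW}. As in \cite{W}, the $L^2$ estimate is the transverse covering estimate of \cite{WD}.

The improvement comes from the incidence geometry. A wave packet lives on a plank of dimensions $1\times\la^{1/2}\times\dots\times\la^{1/2}\times\la$. The hairbrush estimate used in \cite{W} bounds the product of the number of planks through a $\la^{1/2}$-cube and the number through a point. We count incidences only between tubes of radius $\la^{1/2}$. This bounds the square of the first number, which in the critical case is $\la^{1/2}$ times the second. The resulting estimate \eqref{eq:inc1} is a weighted form of the combinatorial estimate in \cite{Wolff,Lee}, and it gives \eqref{eq:odd}.

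The main new ingredient is a second incidence estimate, \eqref{eq:inc2}, for even $n$. We locate a thick tube inside which the rays through a typical point are quantitatively transverse, and we bound the mass of the rays crossing this tube from below in two ways: by a hairbrush argument and by the multilinear Kakeya inequality. When the product of the two bounds is compared with an upper bound, the unknown thickness cancels. The use of multilinear Kakeya to gain in even dimensions goes back to Bourgain and Guth \cite{BG}; see \cite{WM} for its use alongside a two-ends hairbrush estimate for straight tubes.

Apart from classical tools, the proof of Theorem~\ref{thm:main} relies on two published results: cone decoupling \cite{BD} and the multilinear Kakeya inequality for Lipschitz curves \cite{G15}.

\subsection*{Structure of the article}
Section~\ref{sec:prelim} states the bilinear estimate and develops the tools. The incidence estimates are proved in Section~\ref{sec:incidence}, and the bilinear estimate in Section~\ref{sec:bilinear}. Section~\ref{sec:removal} removes the $\e$-loss, and Section~\ref{sec:linear} passes to the linear estimate, including the case of equality in \eqref{eq:knapp}.

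\subsection*{Notation}
From now on $n\ge5$ and $d:=n-2$, and $B_R$ is the closed ball of radius $R$ about the origin of $\R^d$. We describe exponents by
\[
\al=\frac12-\frac1r,\qquad\be=\frac12-\frac1p,
\]
so that \eqref{eq:knapp} reads $d\al+n\be\ge1$. Set
\[
(\al_1,\be_1):=\Bigl(\frac1{3n+1},\frac2{3n+1}\Bigr),\qquad(\al_2,\be_2):=\Bigl(\frac4{9n+4},\frac6{9n+4}\Bigr).
\]
Both points lie on the line $\al+3n\be/2=1$, that is, $6n/p+4/r=3n-2$. Let $\Sigma$ be the set $\{(\al_1,\be_1)\}$ if $n$ is odd, and the closed segment joining the two points if $n$ is even. On $\Sigma$ we have $0<\al<\be\le1/(n+2)$.

\subsection*{Choice of parameters}
In Sections~\ref{sec:prelim}--\ref{sec:bilinear}, $\eta>0$ is small, $\la$ is large in terms of $\eta$ unless stated otherwise, and $\de,h$ are powers of $2$ with
\[
\la^{-1/2+\eta}\le\de<2\la^{-1/2+\eta},\qquad h\sim\la^{-\eta}.
\]
We put $N:=10\log_2(1/\de)$. The notation $A\lessapprox B$ means $A\le C_\eta\la^{C\eta}B$, where $C$ depends only on $n$. A quantity is \emph{negligible} if it is $O_{\eta,k}(\la^{-k})$ for every $k$. Once the functions have been normalized in $L^2$, negligible terms are omitted from the formulas.

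\section{Preliminaries}\label{sec:prelim}

\subsection{Normalized phases}
We work at unit scale and in the coordinates $\xi=(s\om,s)$. Write $x=(z,y,t)\in\R^d\times\R\times\R$, $Q_0:=[-1,1]^n$, $I:=[1/2,4]$, and
\[
\Phi_0(x,\om):=z\cdot\om+y+t|\om|^2/2 .
\]
Fix a number $c_*\in(0,1]$ and a sequence of constants $(A_k)$, and let $\e_0>0$ be sufficiently small in terms of $n$ and $c_*$.

\begin{definition}
A smooth real function $\Phi=\Phi_0+\cE$ on $\R^n\times\R^d$ is a \emph{normalized phase} if $\cE(0,\om)=0$, $\|\nabla_x\cE\|_{C^4}\le\e_0$, and $\|\nabla_x\cE\|_{C^k}\le A_k$ for all $k$.
\end{definition}

Until the end of Section~\ref{sec:removal}, $\Phi$ is a normalized phase, and constants may depend on $c_*$ and $(A_k)$ but not otherwise on $\Phi$. Fix $\chi\in C_c^\infty((1/2,4))$ equal to $1$ on $[2/3,3]$. For $f$ supported in $B_2\times I$, define
\[
E^\la f(x):=\int e^{i\la s\Phi(x,\om)}\chi(s)f(\om,s)\,d\om\,ds .
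\]
We usually write $E$ for $E^\la$, and we use the norms $\|F\|_{L^p_\la(X)}:=\la^{n/p}\|F\|_{L^p(X)}$.

If $x_0\in\R^n$ and $0<\sigma\le1$, then $\sigma^{-1}(\Phi(x_0+\sigma x,\om)-\Phi(x_0,\om))$ is again a normalized phase, and its operator $\wt E$ satisfies
\begin{equation}\label{eq:zoom}
E^\la f(x_0+\sigma x)=\wt E^{\sigma\la}\bigl(e^{i\la s\Phi(x_0,\om)}f\bigr)(x).
\end{equation}
This change of variables turns $L^p_\la(x_0+\sigma Q_0)$ into $L^p_{\sigma\la}(Q_0)$.

\subsection{A mixed-norm estimate}
Following Guth \cite{G16}, we replace the $L^\infty$ norm by
\[
\|f\|_{(\la)}:=\sup_\theta\la^{d/4}\|f\|_{L^2(\theta\times I)},
\]
where $\theta$ runs over all cubes of side $\la^{-1/2}$ in $\R^d$. Clearly $\|f\|_{(\la')}\lesssim\|f\|_{(\la)}\lesssim\|f\|_\infty$ for $\la'\le\la$. Call $(f_1,f_2)$ a \emph{$\la$-admissible pair} if there are sets $\Omega_1,\Omega_2\subset B_1$ with $\dist(\Omega_1,\Omega_2)\ge c_*$ such that
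\[
\supp f_i\subset\{\om:\dist(\om,\Omega_i)\le c_*\la^{-1/4}/4\}\times I .
\]

\begin{proposition}\label{prop:mixed}
Let $(\al,\be)\in\Sigma$, $1/p=1/2-\be$, and $\e>0$. For every $\la\ge1$ and every $\la$-admissible pair, with $f:=f_1+f_2$,
\[
\bigl\|\min(|E^\la f_1|,|E^\la f_2|)\bigr\|_{L^p_\la(Q_0)}\lesssim_\e\la^\e\|f\|_2^{1-2\al}\|f\|_{(\la)}^{2\al}.
\]
\end{proposition}

\subsection{Rays and tubes}
Let $V(x,\om):=(\partial_\om\Phi(x,\om),\Phi(x,\om))\in\R^{n-1}$. For fixed $t$ and $\om\in B_2$, the map $(z,y)\mapsto V(x,\om)$ is the sum of a uniformly invertible affine map and a map with Lipschitz constant $O(\e_0)$. It is therefore a bi-Lipschitz diffeomorphism of $\R^{n-1}$.

Choose $C_n$ so that $|V|\le C_n-1$ on $2Q_0\times B_2$. A \emph{ray} is a pair $\ga=(\om,v)$ with $\om\in B_2$ and $|v|\le C_n$, and $\om$ is its \emph{direction}. For $|t|\le1$, let $\ga(t)$ be the point $x$ with last coordinate $t$ and $V(x,\om)=v$. This point is a smooth function of $(\om,v,t)$ with bounded derivatives. Moreover $\dot\ga(t)=\bg(\ga(t),\om)$, where
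\[
\bg(x,\om)=(-\om,|\om|^2/2,1)+O(\e_0)
\]
spans the kernel of $\partial_xV(x,\om)$ and has last coordinate $1$. Two rays $\ga_1,\ga_2$ are \emph{transverse} if their directions satisfy $|\om_1-\om_2|\ge c_*/2$. In that case
\begin{equation}\label{eq:transverse}
\frac{d}{dt}\Phi(\ga_2(t),\om_1)=\frac{|\om_1-\om_2|^2}2+O(\e_0)\gtrsim1 .
\end{equation}

For dyadic $\rho\le1$, a \emph{$\rho$-tube} is the set of rays in a dyadic cube of side $\rho$ in the parameter space $\R^d\times\R^{n-1}$. The $\rho$-tubes form a partition $\T_\rho$ of the set of rays, and two rays of the same $\rho$-tube stay within $O(\rho)$ of each other.

A \emph{$\de$-cube} is a dyadic cube $Q\subset Q_0$ of side $\de$. Let $x_Q$ be its center and $t_Q$ the last coordinate of $x_Q$. A ray \emph{passes through} $Q$ if $|\ga(t_Q)-x_Q|\le C_0\de$. Here $C_0$ is a constant so large that this holds whenever $|V(x,\om)-v|\le\de$ for some $x\in Q$. We shall use three simple facts.
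\begin{enumerate}
\item[(R1)] A ray passes through $O(\de^{-1})$ of the $\de$-cubes.
\item[(R2)] Two transverse rays pass through $O(1)$ common $\de$-cubes.
\item[(R3)] If $\rho'\ge\rho$, the rays that come within $O(\rho)$ of a given point $x_0$ and have directions in a given ball of radius $\rho'$ meet $O((\rho'/\rho)^d)$ tubes of $\T_\rho$.
\end{enumerate}
Indeed, (R2) follows from \eqref{eq:transverse}, and (R3) holds because $v=V(x_0,\om)+O(\rho)$ for such rays.

The next lemma says that a light cone meets a transverse ray in boundedly many points. It is the geometric fact behind \cite{Wolff,Lee}.

\begin{lemma}\label{lem:cone}
Let $\rho\le1$ be dyadic, let $x_0$ be a point with last coordinate $t_0\in[-1,1]$, and let $\ga_2$ be a ray. Consider the rays $\ga$ transverse to $\ga_2$ such that $|\ga(t_0)-x_0|\lesssim\rho$, and $|\ga(t)-\ga_2(t)|\lesssim\rho$ for some $t$ with $|t-t_0|\ge h$. These rays meet $O(h^{-d})$ tubes of $\T_\rho$.
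\end{lemma}
\begin{proof}
By (R3) we may assume that $\rho/h$ is small, and it is enough to cover the directions by $O(1)$ balls of radius $O(\rho/h)$. Take two of the rays, with directions $\om,\wt\om$ and times $t,\tilde t$. Put $x=\ga_2(t)$, $\tilde x=\ga_2(\tilde t)$, $\Delta=|\om-\wt\om|$, $\ell=|t-t_0|$, and $\Psi(\cdot,\om)=\Phi(\cdot,\om)-\Phi(x_0,\om)$. As $V$ is constant along rays, $\Psi$ and $\partial_\om\Psi$ are $O(\rho)$ at both $(x,\om)$ and $(\tilde x,\wt\om)$. Since $|x-x_0|\lesssim\ell$, we have $\partial^2_\om\Psi(x,\cdot)=(t-t_0)(\Id+O(\e_0))$. Hence
\[
|\Psi(x,\wt\om)|\lesssim\rho+\ell\Delta^2,\qquad|\partial_\om\Psi(x,\wt\om)|\ge\ell\Delta/2-O(\rho).
\]
The first inequality and \eqref{eq:transverse} give $|t-\tilde t|\lesssim\rho+\ell\Delta^2$. On the other hand, $|\partial_\om\Psi(x,\wt\om)|\lesssim\rho+|t-\tilde t|$. Therefore $\ell\Delta\lesssim\rho+\ell\Delta^2$, so that either $\Delta\gtrsim1$ or $\Delta\lesssim\rho/h$. This gives the required cover.
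\end{proof}

\subsection{Wave packet decomposition}
Fix $\psi\in C_c^\infty((-3/4,3/4)^d)$ equal to $1$ on $[-1/2,1/2]^d$. A \emph{packet} is a triple $P=(\om_P,z_P,y_P)\in\la^{-1/2}\Z^d\times\la^{-1/2}\Z^d\times\la^{-1}\Z$, and we set
\begin{align*}
e_P(\om,s)&:=\la^{d/4}\psi\bigl(\la^{1/2}(\om-\om_P)\bigr)\mathbf 1_I(s)\,e^{-i\la s(y_P+z_P\cdot(\om-\om_P))},\\
D_P(x)&:=\la|\Phi(x,\om_P)-y_P|+\la^{1/2}|\partial_\om\Phi(x,\om_P)-z_P| .
\end{align*}
Let $f$ be supported in $B_{3/2}\times I$, and let $\theta$ be the cube of side $\la^{-1/2}$ centered at $\om_\theta\in\la^{-1/2}\Z^d$. Expand $f\mathbf 1_{\theta\times I}$ in a Fourier series in the variables $(s\la^{1/2}(\om-\om_\theta),s)\in[-\pi,\pi]^d\times[0,2\pi]$, and multiply by the cutoffs. This gives
\begin{equation}\label{eq:packets}
f=\sum_Pc_Pe_P,\qquad\sum_{P:\,\om_P=\om_\theta}|c_P|^2\sim\|f\|_{L^2(\theta\times I)}^2 .
\end{equation}
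For any set $\bP$ of packets, Parseval's identity shows that $f_\bP:=\sum_{P\in\bP}c_Pe_P$ satisfies
\begin{equation}\label{eq:orth}
\|f_\bP\|_2^2\lesssim\sum_{P\in\bP}|c_P|^2,\qquad\|f_\bP\|_{(\la)}\lesssim\|f\|_{(\la)}.
\end{equation}
By Taylor expansion of $\Phi$ at $\om_P$, in the same variables $\la^{d/4}Ee_P(x)$ is the Fourier transform of a uniformly smooth bump function, evaluated at a point of size $\sim D_P(x)$. Thus
\begin{equation}\label{eq:decay}
|Ee_P(x)|\lesssim_k\la^{-d/4}(1+D_P(x))^{-k}\qquad(x\in2Q_0,\ k\ge0).
\end{equation}
If $\|f\|_2\lesssim1$, the total contribution at $x$ of the packets with $D_P(x)>\la^\eta$ is therefore negligible. In particular we discard, once and for all, the packets with $|(z_P,y_P)|>C_n$. Each remaining packet defines a ray $\ga_P:=(\om_P,(z_P,y_P))$. If $D_P(x)\le\la^\eta$ at some point $x$ of a $\de$-cube $Q$, then $\ga_P$ passes through $Q$.

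\subsection{Elementary estimates}
The second estimate in the next lemma corresponds to \cite[Lemma~3.17]{GW}.

\begin{lemma}\label{lem:L2}
Let $g$ be supported in $B_2\times I$.
\begin{enumerate}
\item[\textup{(i)}] For every $\de$-cube $Q$ we have $\|Eg\|_{L^2_\la(Q)}^2\lessapprox\de^{-1}\|g\|_2^2$.
\item[\textup{(ii)}] If $P$ is a packet and $|\om-\om_P|\ge c_*/2$ on $\supp g$, then
\[
\|Eg\|^2_{L^2_\la(\{x\in Q_0:\,D_P(x)\le\la^\eta\})}\lessapprox\|g\|_2^2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Foliate by the hypersurfaces $\{t=c\}$ in (i) and by $\{\Phi(\cdot,\om_P)=c\}$ in (ii). The number $c$ runs over an interval of length $\de$ and $2\la^{\eta-1}$, respectively. As $\la\de\lessapprox\de^{-1}$, it suffices to bound the integral of $|Eg|^2$ over the part of each leaf in $Q_0$ by $O(\la^{1-n})\|g\|_2^2$.

Parametrize the leaves by $(z,y)$ in (i) and by $(z,t)$ in (ii). Up to an error with Lipschitz constant $O(\e_0)$ in $(\om,s)$, the gradient of $s\Phi$ in these parameters is $(s\om,s)$ in (i) and $s(\om-\om_P,(|\om|^2-|\om_P|^2)/2)$ in (ii). After a shear, the latter becomes $(\Xi',\Xi'')=(sw,s|w|^2/2)$ with $w=\om-\om_P$, from which we recover $s=|\Xi'|^2/(2\Xi'')$ and $w=\Xi'/s$. In both cases the gradient is therefore a bi-Lipschitz function of $(\om,s)\in\supp g$. Insert a smooth cutoff on the leaf, expand the square, and integrate by parts. The resulting kernel is $O((1+\la|(\om,s)-(\wt\om,\tilde s)|)^{-n})$, and Schur's test gives the bound.
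\end{proof}

\begin{lemma}\label{lem:kernel}
If $b\in C^1$ is supported in $B_2\times I$, then for all $x,\tilde x\in\R^n$ and $\la>0$,
\[
\Bigl|\int e^{i\la s(\Phi(x,\om)-\Phi(\tilde x,\om))}b(\om,s)\,d\om\,ds\Bigr|\lesssim\|b\|_{C^1}(1+\la|x-\tilde x|)^{-1/2}.
\]
\end{lemma}
\begin{proof}
The function $(\Phi(x,\cdot)-\Phi(\tilde x,\cdot))/|x-\tilde x|$ is within $O(\e_0)$ in $C^2$ of $z\cdot\om+y+t|\om|^2/2$, where $(z,y,t)$ is a unit vector. Let $c$ be a small dimensional constant. If $|t|\ge c$, use van der Corput's lemma in $\om_1$. If $|t|<c$ and $|z_i|\ge4c$ for some $i$, integrate by parts in $\om_i$. Otherwise the function has modulus at least $1/2$, and we integrate by parts in $s$.
\end{proof}

\subsection{Refined decoupling}
Put $q:=2n/(n-2)$. After a linear change of variables, the cone decoupling theorem of Bourgain and Demeter takes the following form.

\begin{theorem}[{\cite[Theorem~1.2]{BD}}]\label{thm:BD}
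Let $K\ge1$, and let the points $\om_k$ lie in a bounded subset of $\R^d$ and be $\gtrsim K^{-1}$-separated. Suppose that $\widehat{F_k}$ is supported in the $O(K^{-2})$-neighborhood of $\{s(\om,1,|\om|^2/2):s\in I,\ |\om-\om_k|\lesssim K^{-1}\}$. Then, for every $\e>0$,
\[
\Bigl\|\sum_kF_k\Bigr\|_{L^q(\R^n)}\lesssim_\e K^\e\Bigl(\sum_k\|F_k\|_{L^q(\R^n)}^2\Bigr)^{1/2}.
\]
\end{theorem}

Refined decoupling originates in \cite{GIOW}; see \cite[Appendix~A]{GW} for variable cones and \cite{CIW} for a weighted formulation. We include a proof of the version that fits our wave packets.

\begin{proposition}\label{prop:dec}
Suppose that $\sum_{P\in\bP}|c_P|^2\le1$ and $\mu\ge\la^{-20n}$. Let $X\subset Q_0$ be a measurable set such that
\[
\sum_{P\in\bP:\ D_P(x)\le\la^\eta}|c_P|^2\le\mu\qquad(x\in X).
\]
Then $\|Ef_\bP\|_{L^q_\la(X)}\lessapprox\mu^{1/n}$.
\end{proposition}
\begin{proof}
Let $K\sim\la^{\eta/10}$ be a power of $2$, and let $i_*=O(1/\eta)$ be the largest integer with $\la K^{-2i_*}\ge K^6$. For $3\le i\le i_*$ and a dyadic cube $\tau\subset\R^d$ of side $K^{-i}$, put
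\[
F_\tau:=\sum_{\om_P\in\tau}c_PEe_P,\qquad
\mu_\tau(x):=|\tau|\mu+\sum_{\substack{\om_P\in\tau\\D_P(x)\le(i_*+1-i)K^4}}|c_P|^2,
\]
where $P$ ranges over $\bP$. With $Q_i:=(1+i/K)Q_0$, and summing over the cubes of side $K^{-i}$, define
\[
\cI_i:=\sum_\tau\la^n\int_{Q_i}|F_\tau|^q\mu_\tau^{1-q/2}.
\]
We claim that $\cI_i\lesssim_\eta K^\eta\cI_{i+1}$ for $i<i_*$.

Fix $\tau$ with side $\rho=K^{-i}$ and center $\om_\tau$. Use $(V(x,\om_\tau),t)$ as new coordinates, and call them $(z,y,t)$ again. With $w=\om-\om_\tau$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\Phi=y+z\cdot w+\tfrac12\langle H(z,y,t,w)w,w\rangle,
\end{equation}
where $H$ is symmetric, has bounded derivatives, and satisfies $\partial_tH=\Id+O(\e_0)$. Tile by boxes $\Pi$ whose sides in the variables $z,y,t$ are $K^3/(\la\rho)$, $K^3/\la$, $K^3/(\la\rho^2)$, respectively. All sides are at most $K^{-3}$, so $2\Pi\subset Q_{i+1}$ if $\Pi$ meets $Q_i$. If $\Pi$ has center $c$, substitute
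\[
(z,y,t)=c+\Bigl(\frac{\tilde z}{\la\rho},\frac{\tilde y}{\la},\frac{\tilde t}{\la\rho^2}\Bigr),\qquad w=\rho\wt\om .
\]
With $B:=\partial_tH(c,0)$, we obtain
\[
\la(\Phi-\Phi|_c)=\tilde y+\tilde z\cdot\wt\om+\tfrac12\tilde t\,\langle B\wt\om,\wt\om\rangle+\mathcal O .
\]
Because $\rho\le K^{-3}$ and $\la\rho^2\ge K^6$, the derivatives of order $k\ge1$ of $\mathcal O$ in $(\tilde z,\tilde y,\tilde t)$ are $O_k(K^{-3k})$ on $2\Pi$. So if $\varphi$ is a bump function equal to $1$ on $\Pi$ and supported in $2\Pi$, the Fourier transform of $\varphi e^{is\mathcal O}$ in these variables has negligible tails outside the ball of radius $K^{-2}$. After a linear change of variables that removes $B$, Theorem~\ref{thm:BD} applies to the functions $\varphi F_{\tau'}$, where $\tau'\subset\tau$ has side $\rho/K$. Together with H\"older's inequality it gives, for any numbers $b_{\tau'}>0$,
\[
\int_\Pi|F_\tau|^q\lesssim_\eta K^\eta\Bigl(\sum_{\tau'}b_{\tau'}\Bigr)^{q/2-1}\sum_{\tau'}b_{\tau'}^{1-q/2}\int_{2\Pi}|F_{\tau'}|^q .
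\]
Take $b_{\tau'}=\sup_{2\Pi}\mu_{\tau'}$. By \eqref{eq:taylor}, $D_P$ varies by $O(K^3)$ on $2\Pi$ when $\om_P\in\tau$, and hence $\sum_{\tau'}b_{\tau'}\le\inf_\Pi\mu_\tau$. Summing over $\Pi$ and $\tau$ proves the claim, and iterating it gives $\cI_3\lessapprox\cI_{i_*}$.

If $\tau$ has side $K^{-i_*}$, then at each $x$ only $K^{O(1)}$ packets satisfy $\om_P\in\tau$ and $D_P(x)\le K^4$. For these $\mu_\tau(x)\ge|c_P|^2$, and the other packets are negligible. Moreover $\|Ee_P\|_{L^q_\la(2Q_0)}^q\lesssim\la^{-dq/4+n/2}=1$ by \eqref{eq:decay}. Hence $\cI_{i_*}\lessapprox\sum|c_P|^2\le1$. Finally, there are $K^{O(1)}$ relevant cubes of side $K^{-3}$, and for each of them $\mu_\tau\le2\mu$ on $X$. Thus $\|Ef_\bP\|_{L^q_\la(X)}^q\lessapprox\mu^{q/2-1}=\mu^{q/n}$.
\end{proof}

\subsection{Multilinear Kakeya}
We use Guth's version \cite[Theorem~7]{G15} of the inequality of Bennett, Carbery, and Tao \cite{BCT}. It states that for $k\ge2$ and $\e>0$ there is $c>0$ with the following property. If, for $1\le i\le k$, the sets $T_{i,1},\dots,T_{i,N_i}\subset\R^k$ are $1$-neighborhoods of $c$-Lipschitz graphs over the $i$-th coordinate axis, then for each cube $Q_S$ of side $S\ge1$,
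\begin{equation}\label{eq:guth}
\int_{Q_S}\prod_{i=1}^k\Bigl(\sum_m\mathbf 1_{T_{i,m}}\Bigr)^{\frac1{k-1}}\lesssim_\e S^\e\prod_{i=1}^kN_i^{\frac1{k-1}}.
\end{equation}
Repeating the graphs, one may attach nonnegative weights to them.

\begin{lemma}\label{lem:kakeya}
Let $2\le k\le n$, $C\ge1$, and $0<\de'\le1$. Let $\pi_1,\dots,\pi_k$ be finitely supported measures on curves $\zeta$ in $\R^n$, each defined on an interval of length at most $C$, with $\|\zeta\|_{C^2}\le C$ and $|\dot\zeta|\ge C^{-1}$. For a cube $R$ of the $\de'$-grid, let $\mathcal M(R)$ be the $\pi_1\times\dots\times\pi_k$-measure of the tuples $(\zeta_1,\dots,\zeta_k)$ for which there are times $t_i$ with
\[
\dist(\zeta_i(t_i),R)\le C\de'\quad(1\le i\le k),\qquad|\dot\zeta_1(t_1)\wedge\dots\wedge\dot\zeta_k(t_k)|\ge C^{-1}.
\]
Then $\sum_R\mathcal M(R)^{1/(k-1)}\lesssim_{C,\e}(\de')^{-\e}\prod_i\|\pi_i\|^{1/(k-1)}$, where $\|\pi_i\|$ is the total mass.
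\end{lemma}
\begin{proof}
Cut each curve into $O_{C,\e}(1)$ arcs, on each of which the velocity is very close to a vector from a fixed finite net. Since $1/(k-1)\le1$, we may treat each $k$-tuple of net vectors separately, and only tuples with wedge product of size at least $1/(2C)$ matter. After a linear change of variables, the arcs of the $i$-th family are graphs over the $i$-th axis with Lipschitz constant as small as we wish. It remains to bound $\sum_R\prod_im_i(R)^{1/(k-1)}$, where $m_i(R)$ is the mass of the arcs of the $i$-th family that come within $O(\de')$ of $R$.

Project to the first $k$ coordinates, and define $m_i'(R')$ in the same way for the projected arcs and a grid cube $R'\subset\R^k$. An arc comes near only $O(1)$ of the cubes $R$ above $R'$, so the sum of $m_i(R)$ over these cubes is $O(m_i'(R'))$. By H\"older's inequality and $\ell^1\subset\ell^{k/(k-1)}$, the sum of $\prod_im_i(R)^{1/(k-1)}$ over them is $O(\prod_im_i'(R')^{1/(k-1)})$. Now extend the projected arcs to Lipschitz graphs, dilate, and apply \eqref{eq:guth}.
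\end{proof}

\section{Two-ends incidence estimates}\label{sec:incidence}
Let $\cJ$ be the partition of $[-1,1]$ into dyadic intervals of length $h$. Two of them are \emph{separated} if their distance is at least $h$. A $\de$-cube $Q$ lies \emph{over} $J\in\cJ$ if $t_Q\in J$.

\begin{proposition}\label{prop:incidence}
Let $\nu_1,\nu_2$ be finitely supported measures on the set of rays, with $\|\nu_1\|=1$ and $\|\nu_2\|\le1$, such that every ray of $\supp\nu_1$ is transverse to every ray of $\supp\nu_2$. Let $u,M>0$ and $l\ge1$, and let $\cQ$ be a set of $\de$-cubes. Assume the following.
\begin{enumerate}
\item[\textup{(a)}] The rays with directions in any one dyadic cube of side $\de$ have $\nu_1$-measure at most $u$.
\item[\textup{(b)}] For each $Q\in\cQ$, the rays through $Q$ have $\nu_2$-measure at least $M$.
\item[\textup{(c)}] For each $\ga\in\supp\nu_1$, at least $N$ intervals $J\in\cJ$ are \emph{rich}, meaning that $\ga$ passes through at least $l$ cubes of $\cQ$ over $J$.
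\end{enumerate}
Then
\begin{equation}\label{eq:inc1}
l^2M^2\lessapprox u\de^{-1}.
\end{equation}
If $n$ is even, then also
\begin{equation}\label{eq:inc2}
l^{\frac n2+2}M^3\lessapprox u^2\de^{-(n-1)}.
\end{equation}
\end{proposition}

The proof takes up the rest of this section.

\subsection{An upper bound at every scale}
Let $\de\le\rho\le1$, $T\in\T_\rho$, and $J\in\cJ$. Let $\Gamma(T,J)$ be the set of $\ga_2\in\supp\nu_2$ such that $|\ga_2(t)-\ga(t)|\le2C_0\rho$ for some $t\in J$ and some $\ga\in T\cap\supp\nu_1$, and put $\ka(T,J):=\nu_2(\Gamma(T,J))$. By (b) and (R2),
\begin{equation}\label{eq:rich}
\ka(T,J)\gtrsim lM\qquad\text{if $J$ is rich for some ray of $T\cap\supp\nu_1$.}
\end{equation}

Let $J,J'$ be separated, and fix $\ga_2,\ga_2'\in\supp\nu_2$. Apply Lemma~\ref{lem:cone} to the ray $\ga_2'$ and the points $x_0=\ga_2(t_0)$, with $t_0$ in a $\rho$-net of $J$. It shows that $\lessapprox\rho^{-1}$ tubes $T\in\T_\rho$ satisfy both $\ga_2\in\Gamma(T,J)$ and $\ga_2'\in\Gamma(T,J')$. Integrate in $\ga_2$ and $\ga_2'$, and use that $\nu_1(T)\le u(\rho/\de)^d$ by (a). We obtain
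\[
\sum_{T\in\T_\rho}\nu_1(T)\sum_{J,J'\text{ separated}}\ka(T,J)\ka(T,J')\lessapprox u\de^{-d}\rho^{d-1}.
\]
By Chebyshev's inequality there is a number $\ka_\rho$ with
\begin{equation}\label{eq:kappa}
\ka_\rho^2\lessapprox u\de^{-d}\rho^{d-1}
\end{equation}
such that the tubes $T\in\T_\rho$ for which $\ka(T,\cdot)>\ka_\rho$ on two separated intervals have total $\nu_1$-measure at most $1/N$.

Remove these tubes at all dyadic scales $\de\le\rho\le1$. There are at most $N/5$ scales, so rays of measure at least $4/5$ survive. Among any three intervals, two are separated. Hence, for a surviving ray and each $\rho$, the $\rho$-tube $T$ containing the ray satisfies $\ka(T,J)>\ka_\rho$ for at most two intervals $J$. This excludes at most $2N/5$ intervals in total, and by (c) two separated rich intervals remain. Pigeonholing this pair, we find separated intervals $J,J'$ and a set $\cG\subset\supp\nu_1$ with $\nu_1(\cG)\gtrapprox1$ such that $J$ and $J'$ are rich for all rays of $\cG$, and
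\begin{equation}\label{eq:good}
\ka(T,J)\le\ka_\rho,\quad\ka(T,J')\le\ka_\rho\qquad\text{whenever $T\in\T_\rho$ meets $\cG$ and $\de\le\rho\le1$.}
\end{equation}
Taking $\rho=\de$ in \eqref{eq:rich}, \eqref{eq:kappa}, and \eqref{eq:good} proves \eqref{eq:inc1}.

\subsection{Selection of a thick tube}
For the rest of the section $n=2j$. Let $\rho_0$ be a small dyadic constant depending on $\eta$, to be fixed in Lemma~\ref{lem:broad}, and put $\sigma:=j-2+\eta$.

\begin{lemma}\label{lem:select}
There are a dyadic $\rho\in[\de,\rho_0]$, a tube $T\in\T_\rho$, a nonempty set $\cQ'\subset\cQ$ of cubes over $J$, and for each $Q\in\cQ'$ a nonempty set $S_Q\subset\cG\cap T$ of rays through $Q$, such that
\begin{gather}
\nu_1(S_Q)\gtrapprox\rho^{j-2}\de lM,\label{eq:S1}\\
\nu_1(S_Q\cap T')\le(\rho'/\rho)^\sigma\nu_1(S_Q)\qquad(T'\in\T_{\rho'},\ \de\le\rho'\le\rho),\label{eq:S2}\\
\sum_{Q\in\cQ'}\nu_1(S_Q)\gtrapprox l\,\nu_1(T).\label{eq:S3}
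\end{gather}
\end{lemma}
\begin{proof}
By (b) and (R1), $\#\cQ\lesssim(\de M)^{-1}$. For $Q\in\cQ$ over $J$, let $\cG_Q$ be the set of rays of $\cG$ through $Q$. Then $\sum_Q\nu_1(\cG_Q)\ge l\nu_1(\cG)$. At least half of this sum comes from the cubes with
\[
\nu_1(\cG_Q)\ge\frac{l\nu_1(\cG)}{2\#\cQ}\gtrapprox\de lM,
\]
and we keep only those.

For each such $Q$ run the following procedure, starting from $\cR=\cG_Q$. As long as $\nu_1(\cR)\ge\nu_1(\cG_Q)/2$, choose a dyadic $\rho\in[\de,\rho_0]$ and $T\in\T_\rho$ that maximize $\rho^{-\sigma}\nu_1(\cR\cap T)$, set $S_{Q,T}:=\cR\cap T$, and remove this set from $\cR$. Maximality gives \eqref{eq:S2} for $S_{Q,T}$. Comparison with the $O_\eta(1)$ tubes of $\T_{\rho_0}$ gives $\nu_1(S_{Q,T})\gtrsim_\eta\rho^\sigma\nu_1(\cG_Q)$, and hence \eqref{eq:S1}.

The selected sets satisfy $\sum_{Q,T}\nu_1(S_{Q,T})\gtrapprox l$, while the sum of $\nu_1(T)$ over all tubes of all scales is at most $N$. So some selected tube $T$ satisfies \eqref{eq:S3}, with $S_Q:=S_{Q,T}$ and with $\cQ'$ the set of cubes for which $T$ was selected.
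\end{proof}

We fix these objects and prove two lower bounds for $\ka_\rho$.

\subsection{The hairbrush bound}
\begin{lemma}\label{lem:narrow}
We have $\ka_\rho\gtrapprox\rho^{j-2}\de\,l^2M^2/u$.
\end{lemma}
\begin{proof}
Fix one cube $Q\in\cQ'$. By (a), the set $S_Q$ meets at least $\nu_1(S_Q)/u$ tubes $T_0\in\T_\de$. For each of them $\Gamma(T_0,J')\subset\Gamma(T,J')$, and $\ka(T_0,J')\gtrsim lM$ by \eqref{eq:rich}. Since $t_Q\in J$, Lemma~\ref{lem:cone} with $x_0=x_Q$ shows that a ray belongs to $\lessapprox1$ of these sets $\Gamma(T_0,J')$. Therefore $\ka(T,J')\gtrapprox lM\nu_1(S_Q)/u$, and we conclude by \eqref{eq:good} and \eqref{eq:S1}.
\end{proof}

\subsection{The multilinear bound}
\begin{lemma}\label{lem:broad}
If $\rho_0$ is small enough, then $\ka_\rho\gtrapprox\rho^{j-1}l^jM$.
\end{lemma}
\begin{proof}
Let $c=c(\eta)$ be a small dyadic constant. If $c\rho<\de$, then $\rho l\lesssim_\eta1$ by (R1), and the claim follows from \eqref{eq:rich} and \eqref{eq:good}. So assume that $c\rho\ge\de$.

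\emph{Step 1: affinely independent directions.} Let $Q\in\cQ'$, and take an affine subspace of $\R^d$ of dimension at most $j-2$. By (R3), the rays of $S_Q$ with directions within $c\rho$ of this subspace meet $O(c^{-(j-2)})$ tubes of $\T_{c\rho}$. By \eqref{eq:S2} their measure is $O(c^\eta)\nu_1(S_Q)$, and we fix $c$ so that it is at most $\nu_1(S_Q)/2$. Choosing rays one after another, we see that the tuples in $S_Q^j$ whose directions satisfy
\begin{equation}\label{eq:simplex}
|(\om_2-\om_1)\wedge\dots\wedge(\om_j-\om_1)|\ge(c\rho)^{j-1}
\end{equation}
have product measure at least $2^{-j}\nu_1(S_Q)^j$.

\emph{Step 2: rescaling.} Fix $\ga_T=(\om_T,v_T)\in T\cap\cG$ and define
\[
\Theta(x):=\bigl(\rho^{-1}(V(x,\om_T)-v_T),\,t\bigr)\in\R^d\times\R\times\R .
\]
The function $V(\ga(t),\om_T)-v_T$ is smooth in $(\ga,t)$ and vanishes for $\ga=\ga_T$. Hence the curves $\Theta\circ\ga$, $\ga\in T$, are bounded in $C^2$, and their speed is at least $1$. The function $\wt\om\mapsto\bg(x,\om)\cdot\nabla_x\Phi(x,\wt\om)$ vanishes together with its gradient at $\wt\om=\om$, and its Hessian is $\Id+O(\e_0)$. Let $B_Q$ be this Hessian at $x=x_Q$ and $\om=\wt\om=\om_T$. If $\ga\in S_Q$ has direction $\om$, Taylor's formula shows that the velocity of $\Theta\circ\ga$ at time $t_Q$ is
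\begin{equation}\label{eq:velocity}
\bigl(\rho^{-1}B_Q(\om_T-\om),\,0,\,1\bigr)+O(\rho).
\end{equation}

Next let $\ga_2\in\Gamma(T,J)$. By \eqref{eq:transverse}, the times at which $\ga_2$ is within $2C_0\rho$ of a ray of $T$ lie in an interval of length $O(\rho)$. Restrict $\Theta\circ\ga_2$ to this interval and use $t/\rho$ as the parameter. The resulting curve is bounded in $C^2$, and by \eqref{eq:transverse} the middle component of its velocity is $\gtrsim1$.

Consequently, if $j$ rays of $S_Q$ satisfy \eqref{eq:simplex} and $\ga_2\in\Gamma(T,J)$, then the wedge product of the $j$ vectors \eqref{eq:velocity} with any velocity vector of the last curve has size at least $c'c^{j-1}-C\rho$. The constants $c',C>0$ do not depend on $\rho_0$, and we fix $\rho_0$ so that $C\rho_0\le c'c^{j-1}/2$.

\emph{Step 3: counting.} Group the cubes $Q\in\cQ'$ according to the cube $R$ of the $\de/\rho$-grid that contains $\Theta(x_Q)$. Let $n_R$ be the number of cubes in a nonempty group, and $s_R$ the largest value of $\nu_1(S_Q)$ in it. The map $x\mapsto(V(x,\om_T),t)$ is bi-Lipschitz and sends the centers of a group into a $\de\times\dots\times\de\times\de/\rho$ box. Thus $n_R\lesssim\rho^{-1}$, and $\Phi(x_Q,\om_T)$ varies by at most $\de$ within the group. By \eqref{eq:transverse}, each ray of $\supp\nu_2$ passes through $O(1)$ cubes of the group. So by (b) the rays that pass through at least one of them have $\nu_2$-measure $\gtrsim n_RM$, and they belong to $\Gamma(T,J)$.

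Apply Lemma~\ref{lem:kakeya} with $k=j+1$ and $\de'=\de/\rho$. For $\pi_1,\dots,\pi_j$ take the image of $\nu_1|_T$, and for $\pi_{j+1}$ the image of $\nu_2|_{\Gamma(T,J)}$. Since $\Theta$ is $O(\rho^{-1})$-Lipschitz, Steps 1 and 2 give $\mathcal M(R)\gtrsim s_R^jn_RM$. Hence
\[
\sum_Rs_R(n_RM)^{1/j}\lessapprox\nu_1(T)\,\ka(T,J)^{1/j}.
\]
Using \eqref{eq:S3}, the bound $n_R\lesssim\rho^{-1}$, and \eqref{eq:good}, we conclude that
\[
l\,\nu_1(T)\lessapprox\sum_Rs_Rn_R\lesssim\rho^{-\frac{j-1}j}\sum_Rs_Rn_R^{1/j}\lessapprox\nu_1(T)\Bigl(\frac{\ka_\rho}{\rho^{j-1}M}\Bigr)^{1/j}.\qedhere
\]
\end{proof}

Multiply the bounds of Lemmas~\ref{lem:narrow} and~\ref{lem:broad}, and compare with \eqref{eq:kappa}:
\[
\rho^{2j-3}\,\de\,l^{j+2}M^3/u\lessapprox\ka_\rho^2\lessapprox u\de^{-d}\rho^{d-1}.
\]
As $d-1=2j-3$, the powers of $\rho$ cancel, and we are left with \eqref{eq:inc2}. Proposition~\ref{prop:incidence} is proved.

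\section{Proof of the mixed-norm estimate}\label{sec:bilinear}
By H\"older's inequality, it is enough to prove Proposition~\ref{prop:mixed} for $(\al_1,\be_1)$ and, when $n$ is even, for $(\al_2,\be_2)$. Fix one of these pairs. Let $\bB(\la)$ be the least constant such that
\[
\bigl\|\min(|E^\la f_1|,|E^\la f_2|)\bigr\|_{L^p_\la(Q_0)}\le\bB(\la)\|f\|_2^{1-2\al}\|f\|_{(\la)}^{2\al}
\]
for all normalized phases and all $\la$-admissible pairs. Trivially $\bB(\la)\lesssim\la^n$. We shall show that, for large $\la$,
\begin{equation}\label{eq:recursion}
\bB(\la)\lesssim_\eta(\log\la)^C\,\bB(h\la/2)+\la^{C\eta}.
\end{equation}
Then $b:=\limsup_{\la\to\infty}\log\bB(\la)/\log\la$ satisfies $b\le\max((1-\eta)b,C\eta)$ for every small $\eta$. Hence $b\le0$, which is the proposition.

\subsection{Two-ends reduction}
Expand $f=f_1+f_2$ as in \eqref{eq:packets}, and normalize so that $\|f\|_2\sim1$ and $\sum|c_P|^2\le1$. Put $U:=\|f\|_{(\la)}^2\gtrsim1$. Let $\bP_i$ be the set of packets of $f_i$ with $c_P\ne0$, and let $\nu_i$ be the measure that gives mass $|c_P|^2$ to $\ga_P$ for $P\in\bP_i$. Rays from different families are transverse. By \eqref{eq:packets}, the rays with directions in a cube of side $\de$ have $\nu_i$-measure $O(U\de^d)$. Write $m_i(Q)$ for the $\nu_i$-measure of the rays through $Q$.

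For $P\in\bP_1$, $J\in\cJ$, and dyadic $M\in[\la^{-11n},1]$, let $l(P,M,J)$ be the number of $\de$-cubes $Q$ over $J$ such that $m_2(Q)\ge M$ and $\ga_P$ passes through $Q$. For each $P$ and $M$, choose $N$ intervals with the largest values of $l(P,M,\cdot)$. Write $P\sim J$ if $J$ is chosen for some $M$. Define the relation on $\bP_2$ in the same way, with the indices exchanged. Every packet is related to $O((\log\la)^2)$ intervals.

Fix $J$, and let $f_i^\sim$ and $f_i^{\not\sim}$ be the sums of $c_Pe_P$ over the packets of $\bP_i$ that are, respectively are not, related to $J$. On the slab $Q_0^J:=\{x\in Q_0:t\in J\}$ we use the inequality
\begin{multline}\label{eq:split}
\min(|Ef_1|,|Ef_2|)\le\min(|Ef_1^\sim|,|Ef_2^\sim|)\\
+\min(|Ef_1^{\not\sim}|,|Ef_2|)+\min(|Ef_1^\sim|,|Ef_2^{\not\sim}|).
\end{multline}

\subsection{The one-end case}
Divide each slab $Q_0^J$ into cubes $B$ of side $h$. Let $f_{i,B}$ be the part of $f_i^\sim$ formed by the packets whose rays pass through a $\de$-cube in $B$, and put $f_B:=f_{1,B}+f_{2,B}$. On $B$ we may replace $f_i^\sim$ by $f_{i,B}$. The angular supports have grown by only $O(\la^{-1/2})$, so $(f_{1,B},f_{2,B})$ is $h\la/2$-admissible. By \eqref{eq:zoom} and \eqref{eq:orth},
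\[
\bigl\|\min(|Ef_{1,B}|,|Ef_{2,B}|)\bigr\|_{L^p_\la(B)}\lesssim\bB(h\la/2)\|f_B\|_2^{1-2\al}U^\al .
\]
A packet occurs in $O(1)$ of the functions $f_B$ for each related interval. Hence $\sum_B\|f_B\|_2^2\lesssim(\log\la)^2$, the sum being over the cubes of all slabs. Since $\al\le\be$, we have $(1-2\al)p\ge2$. The first term of \eqref{eq:split} therefore contributes $O((\log\la)^C\bB(h\la/2)U^\al)$ to the norm on $Q_0$.

\subsection{The two-ends case}
There are $\lessapprox1$ slabs, and the roles of the two indices are symmetric. So \eqref{eq:recursion} follows once we show that, for each $J$ and each $\bP\subset\bP_2$,
\begin{equation}\label{eq:twoends}
\bigl\|\min(|Ef_1^{\not\sim}|,|Ef_\bP|)\bigr\|_{L^p_\la(Q_0^J)}\lessapprox U^\al .
\end{equation}

Let $\mu_2(x)$ be the sum of $|c_P|^2$ over the packets $P\in\bP_2$ with $D_P(x)\le\la^\eta$. If $Q_x$ is the $\de$-cube containing $x$, then $\mu_2(x)\le m_2(Q_x)\le1$. By \eqref{eq:decay} and the Cauchy--Schwarz inequality, $|Ef_\bP|\lesssim\mu_2^{1/2}$, so the set where $\mu_2\le\la^{-10n}$ contributes $O(1)$. The rest of the slab is covered by $O((\log\la)^2)$ sets of the form
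\[
X:=\{x\in Q_0^J:\ \mu\le\mu_2(x)<2\mu,\ M\le m_2(Q_x)<2M\},
\]
with dyadic $\mu,M\in[\la^{-11n},1]$. Fix one of them. Packets of $\bP_1$ with $l(P,M,J)=0$ are negligible on $X$. At the cost of one more logarithm, we may thus replace $f_1^{\not\sim}$ by the sum $g$ over those of its packets that satisfy $l\le l(P,M,J)<2l$, where $l$ is dyadic and $1\le l\lesssim\de^{-1}$. Let $w\in(0,1]$ be the sum of $|c_P|^2$ over these packets, and put $F:=\min(|Eg|,|Ef_\bP|)$.

\subsubsection{$L^2$ estimates}
For a $\de$-cube $Q$ meeting $X$, let $g_Q$ be the part of $g$ formed by the packets whose rays pass through $Q$. On $Q$ we may replace $g$ by $g_Q$, and $\sum_Q\|g_Q\|_2^2\lesssim wl$ by \eqref{eq:orth}. We now use the transverse covering argument of \cite{WD}. Since $\mu_2\ge\mu$ on $X$, Lemma~\ref{lem:L2}(ii) gives
\[
\|Eg_Q\|_{L^2_\la(X\cap Q)}^2\le\frac1\mu\sum_{P\in\bP_2}|c_P|^2\|Eg_Q\|^2_{L^2_\la(Q\cap\{D_P\le\la^\eta\})}\lessapprox\frac M\mu\|g_Q\|_2^2 ,
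\]
because only packets whose rays pass through $Q$ contribute to the sum. Combining this with Lemma~\ref{lem:L2}(i) and summing over $Q$, we get
\begin{equation}\label{eq:L2final}
\|F\|_{L^2_\la(X)}^2\lessapprox wl\min(\de^{-1},M/\mu).
\end{equation}

\subsubsection{Interpolation}
By Proposition~\ref{prop:dec}, $\|F\|_{L^q_\la(X)}\le\|Ef_\bP\|_{L^q_\la(X)}\lessapprox\mu^{1/n}$. We have $1/p=(1-n\be)/2+n\be/q$. Set $k:=(\be^{-1}-n)/2$, so that $k\ge1$. H\"older's inequality and \eqref{eq:L2final} yield
\begin{equation}\label{eq:interp}
\|F\|_{L^p_\la(X)}^{1/\be}\lessapprox\bigl(wl\min(\de^{-1},M/\mu)\bigr)^k\mu\le w^k(l\de)^k\,\de^{-(2k-1)}M .
\end{equation}

We bound $M$ by Proposition~\ref{prop:incidence}. Restrict $\nu_1$ to the packets of $g$, divide it by $w$, and take $\cQ=\{Q:m_2(Q)\ge M\}$ and $u\sim U\de^d/w$. Hypothesis (c) holds, because a packet $P$ of $g$ is not related to $J$, so that each of its $N$ chosen intervals $J'$ satisfies $l(P,M,J')\ge l(P,M,J)\ge l$.

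If $\be=\be_1$, then $k=(n+1)/4$ and $2k-1=(n-1)/2$, and \eqref{eq:inc1} reads
\[
M\lessapprox(U/w)^{1/2}(l\de)^{-1}\de^{(n-1)/2}.
\]
As $w\le1$, $l\de\lesssim1$, and $k\ge1$, the right-hand side of \eqref{eq:interp} is $\lessapprox U^{1/2}=U^{\al_1/\be_1}$.

If $n$ is even and $\be=\be_2$, then $k=(3n+4)/12$ and $2k-1=(3n-2)/6$, and \eqref{eq:inc2} reads
\[
M\lessapprox(U/w)^{2/3}(l\de)^{-(n+4)/6}\de^{(3n-2)/6}.
\]
Here $k-(n+4)/6=(n-4)/12\ge0$, so the right-hand side of \eqref{eq:interp} is $\lessapprox U^{2/3}=U^{\al_2/\be_2}$.

In both cases \eqref{eq:twoends} follows, and Proposition~\ref{prop:mixed} is proved.

\section{An \texorpdfstring{$\varepsilon$}{epsilon}-removal lemma}\label{sec:removal}
The argument of this section adapts Tao's sparse covering method \cite{T}; see also \cite[Section~12]{GHI}.

\begin{proposition}\label{prop:global}
Let $(\al_0,\be_0)\in\Sigma$, $1/p_0=1/2-\be_0$, and $p_0<p<\infty$. Suppose that $f_i$ is supported in $\Omega_i\times[3/4,5/2]$, where $\Omega_1,\Omega_2\subset B_1$ and $\dist(\Omega_1,\Omega_2)\ge c_*$. Then, with $f=f_1+f_2$ and for all $\la>0$,
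\[
\bigl\|\min(|E^\la f_1|,|E^\la f_2|)\bigr\|_{L^p_\la(Q_0)}\lesssim_p\|f\|_2^{1-2\al_0}\|f\|_\infty^{2\al_0}.
\]
\end{proposition}
\begin{proof}
Normalize the right-hand side to be $1$. Then $\|f\|_2\lesssim1$, so the minimum is bounded, and we may assume that $\la\ge1$. For $0<H\le1/2$, let $Y$ be the subset of $Q_0$ where the minimum exceeds $H$. It suffices to prove that
\begin{equation}\label{eq:level}
\la^n|Y|\lesssim_{\e'}H^{-p_0-\e'}\qquad\text{for every }\e'>0 .
\end{equation}
Let $Z$ be a maximal $\la^{-1}$-separated subset of $Y$. By duality and Lemma~\ref{lem:kernel},
\[
(H\#Z)^2\le\Bigl(\sum_{x\in Z}|Ef_1(x)|\Bigr)^2\lesssim\sum_{x,\tilde x\in Z}(1+\la|x-\tilde x|)^{-1/2}\lesssim(\#Z)^{2-\frac1{2n}},
\]
and so $\#Z\lesssim H^{-4n}$.

\emph{Step 1: a sparse cover.} Fix a large integer $k$, and put $R_0:=1$ and $R_{i+1}:=(R_i/H)^{20n}$. For $x\in Z$, let $n_i(x)$ be the number of points of $Z$ within $R_i/\la$ of $x$, and let $i(x)$ be the least $i\ge0$ with $n_{i+1}(x)\le(\#Z)^{(i+1)/k}$. Then $i(x)<k$ and $n_{i(x)}(x)\ge(\#Z)^{i(x)/k}$. Let $Z_i$ be a maximal $3R_i/\la$-separated subset of $\{x\in Z:i(x)=i\}$. The cubes $x+(4R_i/\la)Q_0$, with $x\in Z_i$ and $i<k$, cover $Y$. The balls of radius $R_i/\la$ about the points of $Z_i$ are disjoint. Hence each $x\in Z_i$ has at most $(\#Z)^{1/k}$ points of $Z_i$ within distance $R_{i+1}/(2\la)$.

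\emph{Step 2: localization.} Fix $i$, and let $L:=CR_i/H$ with $C$ large. Let $\varphi_L\ge0$ be a standard even mollifier on $\R^{n-1}$, supported in the ball of radius $1/L$. Let $b$ be a fixed smooth cutoff supported in $B_2\times I$ and equal to $1$ on $B_1\times[3/4,5/2]$. For $x\in Z_i$ define
\[
\cP_xg:=\varphi_L*\bigl(e^{i\la s\Phi(x,\om)}bg\bigr),\qquad f_{m,x}:=e^{-i\la s\Phi(x,\om)}\cP_xf_m\quad(m=1,2).
\]
If $|\tilde x-x|\lesssim R_i/\la$, then $e^{i\la s(\Phi(\tilde x,\om)-\Phi(x,\om))}$ has Lipschitz constant $O(R_i)$ in $(\om,s)$. Also $\chi=1$ on all the supports involved. For large $C$ it follows that
\[
|Ef_m(\tilde x)-Ef_{m,x}(\tilde x)|\le O(R_i/L)\le H/2 .
\]
Moreover, $(f_{1,x},f_{2,x})$ is $R$-admissible for all $1\le R\le4R_i$. Apply Proposition~\ref{prop:mixed}, directly if $4R_i>\la$ and through \eqref{eq:zoom} otherwise. This gives
\begin{equation}\label{eq:localuse}
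H^{p_0}\la^n\bigl|Y\cap(x+(4R_i/\la)Q_0)\bigr|\lesssim_\e R_i^{\e}\|\cP_xf\|_2^{(1-2\al_0)p_0}\|f\|_\infty^{2\al_0p_0}.
\end{equation}

\emph{Step 3: summation.} The operators $\cP_x$ are uniformly bounded on $L^2$. By Lemma~\ref{lem:kernel}, the kernel of $\cP_x\cP_{\tilde x}^*$ is $O(L^{2n}(\la|x-\tilde x|)^{-1/2})$, and it has bounded support. Schur's test for the operator matrix $(\cP_x\cP_{\tilde x}^*)_{x,\tilde x\in Z_i}$ and Step 1 give
\[
\sum_{x\in Z_i}\|\cP_xf\|_2^2\lesssim\bigl((\#Z)^{1/k}+\#Z\,L^{2n}R_{i+1}^{-1/2}\bigr)\|f\|_2^2\lesssim H^{-4n/k}\|f\|_2^2 .
\]
Since $2\le(1-2\al_0)p_0\le p_0$, summing \eqref{eq:localuse} over $x$ and $i$ yields
\[
H^{p_0}\la^n|Y|\lesssim_{\e,k}R_k^\e H^{-2np_0/k}.
\]
Now $R_k$ is a power of $H^{-1}$ whose exponent depends only on $n$ and $k$. Choosing first $k$ large and then $\e$ small, we obtain \eqref{eq:level}.
\end{proof}

\section{Completion of the proof}\label{sec:linear}
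We return to the operator $T^\la$. Put $\Psi(x,\om):=-2\pi\phi(x;\om,1)$ and
\[
Sf(x):=\int e^{i\la s\Psi(x,\om)}f(\om,s)\,d\om\,ds .
\]
Split $a$ by a partition of unity and write each piece as $\int e^{ik\cdot x}\widehat a(k;\xi)\,dk$. Since $\sup_\xi|\widehat a(k;\xi)|$ is integrable in $k$, the amplitude can be absorbed into $f$. After the substitution $\xi=(s\om,s)$, the estimate \eqref{eq:linear} is reduced to
\begin{equation}\label{eq:reduced}
\|Sf\|_{L^p_\la(W)}\lesssim\|f\|_r\qquad\text{for $f$ supported in }\tau_0\times[1,2].
\end{equation}
Here $W$ is a small ball and $\tau_0\subset\R^d$ is a dyadic cube. We may assume that (H2) and (H3) hold for $x\in2W$ and $\om$ in a fixed neighborhood of $\tau_0$, and that for these $\om$ the map
\begin{equation}\label{eq:coords}
x\mapsto(\partial_\om\Psi(x,\om),\Psi(x,\om),x_n)
\end{equation}
is a diffeomorphism on $2W$ with uniform bounds; its Jacobian is nonzero by (H2) and Euler's identity. By subdividing $\tau_0$ we may make its side $\rho_1$ as small as we like. We may also assume that $\la^{-1/2}\le\rho_1/2$. Constants now depend on $\phi$ and $a$. For a dyadic cube $\tau\subset\tau_0$, write $f_\tau:=f\mathbf 1_{\tau\times[1,2]}$.

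\subsection{Lorentz rescaling}
Two dyadic cubes $\tau_1,\tau_2\subset\tau_0$ of side $\rho$ form a \emph{$\rho$-pair} if their closures are disjoint and they lie in a common cube of side $4\rho$. The rescaling below is that of \cite[Section~2.5]{BHS}, arranged so that no power of $\la$ is lost.

\begin{lemma}\label{lem:rescaling}
Let $(\al_0,\be_0)$ and $p$ be as in Proposition~\ref{prop:global}, and let $1/r_0=1/2-\al_0$. Suppose that $\rho\ge\la^{-1/2}$ and that $\tau_1,\tau_2$ is a $\rho$-pair. Then
\[
\bigl\|\min(|Sf_{\tau_1}|,|Sf_{\tau_2}|)\bigr\|_{L^p_\la(W)}\lesssim\rho^{\frac d{r_0'}-\frac np}\|f_{\tau_1}+f_{\tau_2}\|_2^{2/r_0}\|f\|_\infty^{1-2/r_0}.
\]
The same bound holds if $\tau_1=\tau_2$ has side $\rho\in[\la^{-1/2},2\la^{-1/2}]$.
\end{lemma}
\begin{proof}
Let $\om_0$ be the center of $\tau_1$, put $w=\om-\om_0$, and let $(z,y,t)$ be the coordinates \eqref{eq:coords} at $\om_0$. Then $\Psi$ has the form \eqref{eq:taylor} with a smooth symmetric matrix $H$. The vector $\partial x/\partial t$ is a nonzero multiple of $G(x;\om_0,1)$, and the kernel of the matrix in (H3) is the radial line. Hence $\partial_tH(z,y,t,0)$ is uniformly definite. Replacing $t$ by $-t$ if necessary, we assume that it is positive.

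\emph{Step 1: the boxes.} For a point $c=(z_c,y_c,t_c)$, let $L:=C_1(\partial_tH(c,0))^{-1/2}$ and substitute
\begin{equation}\label{eq:lorentz}
(z,y,t)=c+\sigma\bigl(\rho L^{-1}\tilde z,\ \rho^2\tilde y,\ C_1^{-2}\tilde t\,\bigr),\qquad w=\rho L\wt\om .
\end{equation}
If the constant $C_1$ is large, the concentric dilates $\frac32\tau_1$ and $\frac32\tau_2$ become subsets of $B_1$ at distance at least $c_*$, where $c_*>0$ does not depend on $\sigma$ or $\rho$. By \eqref{eq:taylor},
\[
(\sigma\rho^2)^{-1}(\Psi-\Psi|_c)=\Phi_0(\tilde x,\wt\om)+\cE(\tilde x,\wt\om),\qquad\|\cE\|_{C^k(2Q_0\times B_2)}\lesssim_k\sigma+\rho,
\]
and $\cE(0,\wt\om)=0$. Multiply $\cE$ by a fixed cutoff equal to $1$ on $Q_0\times B_1$. If $\sigma$ and $\rho_1$ are small constants, the result is a normalized phase, with a sequence $(A_k)$ independent of $c$, $\rho$, and $\om_0$.

Let $\Box$ be the image of $Q_0$ under \eqref{eq:lorentz}. We cover $W$ by such boxes, with centers in the lattice $c'\sigma(\rho\Z^d\times\rho^2\Z\times\Z)$, where $c'$ is a small constant. With $\Lambda:=\la\rho^2\ge1$, the new frequency parameter is $\sigma\Lambda$, and $\la^ndx\sim\rho^{-n}(\sigma\Lambda)^nd\tilde x$.

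\emph{Step 2: localization to the boxes.} Let $\zeta=(sw/\rho,s)$ and $g_i(\zeta):=s^{-d}f_{\tau_i}(\om,s)$, so that $Sf_{\tau_i}=\rho^d\int e^{i\la s\Psi}g_i\,d\zeta$. For $x\in\Box$, the phase $\la s\Psi$ equals $k_\Box\cdot\zeta$ plus a function whose $\zeta$-derivatives of each order are $O(\Lambda)$, where $k_\Box:=\la(\rho z_c,y_c)$. The points $k_\Box$ lie in $c'\sigma\Lambda\Z^{n-1}$, and each point of this lattice occurs $O(1)$ times.

Let $b_i$ be a uniformly smooth cutoff in $\zeta$, equal to $1$ on $\tau_i\times[1,2]$ and supported in $\frac32\tau_i\times[3/4,5/2]$. Let $\Pi_\Box$ be a Fourier multiplier whose symbol is a bump function at scale $C\Lambda$, equal to $1$ within distance $C\Lambda$ of $-k_\Box$. The functions $g_{i,\Box}:=b_i\Pi_\Box g_i$ satisfy
\begin{equation}\label{eq:boxorth}
\|g_{i,\Box}\|_\infty\lesssim\|g_i\|_\infty,\qquad\sum_\Box\|g_{i,\Box}\|_2^2\lesssim\|g_i\|_2^2 .
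\end{equation}
If $C$ is large, integration by parts shows that, for $x\in\Box$ and $|k-k_\Box|\ge C\Lambda$, the Fourier transform of $b_ie^{i\la s\Psi}$ at $k$ is $O(|k-k_\Box|^{-2n})$. So replacing $g_i$ by $g_{i,\Box}$ changes $Sf_{\tau_i}$ on $\Box$ by $O(\rho^de_\Box)$, where
\[
e_\Box:=\int(\Lambda+|k-k_\Box|)^{-2n}|\widehat{g_i}(-k)|\,dk .
\]
By the Cauchy--Schwarz inequality, $\sum_\Box e_\Box^2\lesssim\Lambda^{-n}\|g_i\|_2^2$. As $\la^n|\Box|\lesssim\rho^{-n}\Lambda^n$ and $p\ge2$, these errors contribute $O(\rho^{d-n/p}\|g_i\|_2)$ to the norm on $W$.

\emph{Step 3: summation.} Apply Proposition~\ref{prop:global} on each box, and sum by means of \eqref{eq:boxorth} and $p\ge r_0$. With $g=g_1+g_2$, the norm in the lemma is at most a constant times
\[
\rho^{d-n/p}\bigl(\|g\|_2^{2/r_0}\|g\|_\infty^{1-2/r_0}+\|g\|_2\bigr).
\]
The second term is dominated by the first, and $\|g\|_2\sim\rho^{-d/2}\|f_{\tau_1}+f_{\tau_2}\|_2$. This proves the first assertion. For the second, $\Lambda\sim1$, and on each box we use the trivial pointwise bound $O(\rho^d\|g_{i,\Box}\|_2)$ in place of Proposition~\ref{prop:global}.
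\end{proof}

\subsection{A pointwise inequality}
To reach the boundary of \eqref{eq:knapp}, we need a form of the decomposition of Bourgain and Guth \cite{BG} in which constants do not accumulate from scale to scale. Let $\rho_*\in[\la^{-1/2},2\la^{-1/2})$ be dyadic. For dyadic $\rho\in[\rho_*,\rho_1)$, let $M_\rho(x)$ be the maximum of $\min(|Sf_{\tau_1}(x)|,|Sf_{\tau_2}(x)|)$ over all $\rho$-pairs, or $0$ if there are none. Let $M_*(x)$ be the maximum of $|Sf_\tau(x)|$ over the dyadic cubes of side $\rho_*$.

\begin{lemma}\label{lem:pointwise}
We have $|Sf|\le4^d\sum_{\rho_*\le\rho<\rho_1}M_\rho+2^dM_*$.
\end{lemma}
\begin{proof}
Fix $x$. We construct families $\mathcal F_\rho$ of dyadic cubes of side $\rho$ whose closures meet pairwise, starting with $\mathcal F_{\rho_1}=\{\tau_0\}$. Such a family has at most $2^d$ members and lies in a cube of side $2\rho$. Given $\mathcal F_{2\rho}$, let $\mathcal F_\rho$ consist of those children $\tau$ of its members for which $|Sf_\tau(x)|>M_\rho(x)$. No two of them form a $\rho$-pair, so their closures meet pairwise. At most $4^d$ children are discarded, and hence
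\[
\Bigl|\sum_{\tau\in\mathcal F_{2\rho}}Sf_\tau(x)-\sum_{\tau\in\mathcal F_\rho}Sf_\tau(x)\Bigr|\le4^dM_\rho(x).
\]
Summing over $\rho$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\mathcal U$ be the set of pairs $(\al,\be)$ such that $\al<\be<1/2$, $d\al+n\be\ge1$, and
\[
\al>\al_0,\quad\be>\be_0\qquad\text{for some }(\al_0,\be_0)\in\Sigma .
\]
We first prove \eqref{eq:reduced} on $\mathcal U$, summing over the scales as in \cite{TVV}. For a point of $\mathcal U$ we have $r_0<r<p$ and $n/p\le d/r'$. Let $|f|\le\mathbf 1_Y$, and put $Y_\tau:=Y\cap(\tau\times[1,2])$. Each cube belongs to $O(1)$ pairs, so Lemma~\ref{lem:rescaling} gives
\begin{align*}
\|M_\rho\|_{L^p_\la(W)}&\lesssim\rho^{\frac dr-\frac d{r_0}}\Bigl(\sum_\tau|Y_\tau|^{p/r_0}\Bigr)^{1/p}
\le\rho^{\frac dr-\frac d{r_0}}|Y|^{\frac1p}\min(|Y|,\rho^d)^{\frac1{r_0}-\frac1p}\\
&=|Y|^{\frac1r}\min\Bigl\{\bigl(|Y|/\rho^d\bigr)^{\frac1{r_0}-\frac1r},\ \bigl(\rho^d/|Y|\bigr)^{\frac1r-\frac1p}\Bigr\}.
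\end{align*}
The same bound with $\rho=\rho_*$ holds for $M_*$. The sum over dyadic $\rho$ is $O(|Y|^{1/r})$, and by Lemma~\ref{lem:pointwise} the operator $S$ is of restricted type $(r,p)$, uniformly in $\la$. Every point of $\mathcal U$ is interior to a segment in $\mathcal U$ on which $d\al+n\be$ is constant. Both exponents vary along this segment, and $r<p$. The Marcinkiewicz interpolation theorem therefore gives \eqref{eq:reduced} on $\mathcal U$.

The set of pairs $(\al,\be)$ for which \eqref{eq:reduced} holds is convex and stable under increasing $\al$. It contains the point $(-1/2,1/2)$, which corresponds to the $L^1\to L^\infty$ bound. This point lies on the line $\al=\al_K(\be):=(1-n\be)/d$, the boundary of \eqref{eq:knapp}. Note that $\al_K(\be)<\be$ exactly when $\be>1/(2n-2)$.

Since $n\ge5$, we have $\be_1\ge1/(2n-2)$, and $\al_K(\be_1)=\frac{n+1}{n-2}\al_1>\al_1$. Hence $(\al_K(\be),\be)\in\mathcal U$ for all $\be$ slightly larger than $\be_1$. It follows that \eqref{eq:reduced} holds whenever $\be>\be_1$ and $\al\ge\al_K(\be)$. The condition $\be>\be_1$ means $p>2+8/(3n-3)$, so the case \eqref{eq:odd} is proved.

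Finally, let $n\ge6$ be even. The conditions \eqref{eq:even} say that $\be>\be_2$ and $\al>1-3n\be/2$, and by the last paragraph we may assume that $\be\le\be_1$. Then $(1-3n\be/2,\be)\in\Sigma$, and so $1-3n\be/2<\be$. Also $\al_K(\be)<\be$, because $\be_2>1/(2n-2)$. After decreasing $\al$, we may thus assume that $\al<\be$, while the hypotheses remain true. Take $\be_0\in(\be_2,\be)$ so close to $\be$ that $\al_0:=1-3n\be_0/2<\al$. Then $(\al_0,\be_0)\in\Sigma$, and therefore $(\al,\be)\in\mathcal U$. This proves the case \eqref{eq:even}, and with it Theorem~\ref{thm:main}.\qed

\end{document}
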